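\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title[A $p$-adic evaluation of Coxeter character sums]{A $p$-adic evaluation of the character sums of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Denef and Loeser \cite{DL}
on the finite field analogue of Macdonald's integral, by expressing the
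character sum as a $p$-adic limit of quotients of values of the integral.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $\FF$ be a finite field with $Q$ elements, of odd characteristic $p$.

We begin with the integral. Consider a finite reflection group $G$ in
$\RR^n$, with degrees $d_1,\dots,d_n$, which preserves a positive definite
quadratic form $q$. Choose linear forms $\ell_1,\dots,\ell_N$, one for each
reflection hyperplane, and put
\begin{equation}\label{kappa}
\Delta=\prod_{i=1}^N\ell_i^2,\qquad
\kappa=\prod_{i=1}^N\frac{q(\ell_i)}4,
\end{equation}
where the bilinear form of $q$ is used to regard $\ell_i$ as a vector.
Macdonald \cite{M} conjectured, and Opdam \cite{O1,O2} proved, that for $s\ge0$
\begin{equation}\label{mac}
\frac{\int_{\RR^n}\Delta^se^{-q}\,dx}{\int_{\RR^n}e^{-q}\,dx}
=\kappa^s\prod_{i=1}^n\frac{\Gamma(d_is+1)}{\Gamma(s+1)}.
\end{equation}

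A \emph{Coxeter arrangement} $(V,G,q)$ over $\FF$ consists of an
$n$-dimensional $\FF$-vector space $V$, a subgroup $G$ of ${\rm GL}(V)$
generated by reflections (elements of order $2$ fixing a hyperplane
pointwise), and a nondegenerate symmetric bilinear form $q$ preserved by $G$.
We abbreviate $q(x,x)$ to $q(x)$ and define $\Delta$ and $\kappa$ by
\eqref{kappa}. When $|G|$ is prime to $p$, the invariants of $G$ form a
polynomial algebra, on homogeneous generators of degrees $d_1,\dots,d_n$.
Let $U\subset V$ be the open subvariety $\Delta\ne0$, let $\psi$ be a
nontrivial additive character of $\FF$, and let $\phi$ be the quadratic
character of $\FF^\times$. For a character
$\chi:\FF^\times\to\CC^\times$ put
$$
S_G(\chi)=\sum_{x\in(U/G)(\FF)}\chi(\Delta(x))\psi(q(x)),\qquad
g(\chi)=-\sum_{t\in\FF^\times}\chi(t)\psi(t).
$$
The purpose of this paper is to give a simple proof of the following result.

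\begin{MT}[Denef and Loeser \cite{DL}]
If $(V,G,q)$ is a Coxeter arrangement over $\FF$ with $|G|$ prime to $p$,
then $\kappa\ne0$, and every character $\chi$ of $\FF^\times$ satisfies
$$
S_G(\chi)=(-1)^n\phi(\discr q)\,g(\phi)^n\,\phi(\kappa)\chi(\kappa)
\prod_{i=1}^n\frac{g((\phi\chi)^{d_i})}{g(\phi\chi)}.
$$
\end{MT}

For symmetric groups the identity goes back to Evans \cite{Ev}, who built on
work of Anderson \cite{An}. The proof in \cite{DL} is, to our knowledge, the
only earlier one for general $G$. It computes a determinant of Frobenius on
$\ell$-adic cohomology by Laumon's product formula \cite{La}, using the
monodromy calculations of two further papers \cite{DL2,DL3}, and it reaches
the small primes through good compactifications, Hecke characters and
Chebotarev's theorem.

None of this is needed here. We show that $S_G(\phi\chi)$ is, up to a constant,
a $p$-adic limit of quotients $M(k')/M(k)$, where $M(k)$ is a normalization of
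the left side of \eqref{mac} at an integer $k$. The same argument, applied to
Euler's integral for $k!$, gives $g(\chi)$. Thus \eqref{mac} turns into the Main
Theorem factor by factor, for all $p$ and $\chi$ at once. The limit formula comes
from computing in two ways a trace on a finite-dimensional space of
polynomial differential forms. Besides textbook facts on finite groups and
reflection groups, we quote only the basic properties of Dwork's exponential
series and Serre's vanishing theorem on projective space. Since we use the whole
of \eqref{mac}, whereas \cite{DL} needs it only to identify $\kappa$, we include a
short proof of that formula as well. It is a variant of Etingof's \cite{Et}.

The operator $\Psi$ and the trace formula of (4.1) come from the work of Dwork
\cite{Dw} and Monsky \cite{Mo}. For Gauss sums, our limit formula is a form of the
Gross--Koblitz formula \cite{GK}, and the method is close to that of Boyarsky
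\cite{Bo}; see \cite{Lo} for the general principle. Frobenius eigenvalues appear as
limits of quotients already in \cite{Dw2}. Bounds on denominators similar to those
of (2.2) occur in \cite{AKR}. From \cite{DL} we take the lifting to characteristic
zero, the use of anti-invariants, and the transversality of $q$ to the arrangement.

\bigskip
The paper is organized as follows. Section 1 lifts the arrangement and defines
$M(k)$. In section 2 we contract a twisted de Rham complex onto a line, with
small denominators. Section 3 proves \eqref{mac}. The limit formula and the
Main Theorem are proved in section 4.

\section{Liftings and periods}

\subsection{}
Let $W$ be the ring of Witt vectors of $\FF$, and $\hat t\in W$ the Teichm\"uller
representative of $t\in\FF$. Put $\cO=W[\varpi_0]$, where $\varpi_0^{p-1}=-p$. Let
$K$ be its fraction field, with absolute value normalized by $|p|=1/p$. We fix an
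embedding of fields $K\subset\CC$.

By a lemma of Dwork (\cite{Dw}; see \cite{Ro} Ch.~VII, \S2), the series
$\theta_0(t)=\exp(\varpi_0(t-t^Q))$ lies in $\cO[[t]]$ and has radius of
convergence $>1$, and $t\mapsto\theta_0(\hat t)$ is a nontrivial additive
character of $\FF$. Hence for a suitable uniformizer $\varpi=\hat c\,\varpi_0$,
$c\in\FF^\times$, the series
$$
\theta(t)=\exp(\varpi(t-t^Q))=\theta_0(\hat ct)
$$
satisfies $\theta(\hat t)=\psi(t)$ for all $t\in\FF$. Put
$\gamma(j)=j!/(-\varpi)^j$. The $\varpi$-adic valuation of $j!$ is $j$ minus the
sum of the digits of $j$ in base $p$, so
\begin{equation}\label{gamma}
1\le|\gamma(j)|\le pj\qquad(j\ge1).
\end{equation}

\subsection{}
Let $(V,G,q)$ be as in the Main Theorem, with $V=\FF^n$. We may assume $n\ge1$.

\begin{lem}\label{lift}
The action of $G$, the invariant form $q$ and the $\ell_i$ lift to $W^n$, in such a
way that the $\ell_i$ define the reflection hyperplanes of $G$ in $K^n$. The
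lifted action has the same degrees, and the lifted $\kappa$ is a unit. There is a
$G$-stable real form $\Sigma$ of $\CC^n$ on which $-\varpi q$ is real and positive
definite.
\end{lem}

\begin{proof}
As $|G|$ is prime to $p$, the representation $V$ lifts to $W^n$
(\cite{Se} \S\S14.4, 15.5), and averaging gives an invariant lifting of $q$.
Averaging also shows that taking invariant polynomials commutes with reduction.
So the Hilbert series of the invariants, and hence the degrees, are unchanged.

An involution in $G$ splits $W^n$ into the orthogonal sum of its two eigenmodules.
Thus the same elements of $G$ are reflections over $\FF$ and over $K$, and each is
determined by its hyperplane. Let $s_i$ be the reflection belonging to $\ell_i$.
We lift $\ell_i$ to $q(v_i,\cdot)$, where $v_i$ generates the $(-1)$-eigenmodule of
$s_i$. Since $Wv_i$ is an orthogonal summand and $\discr q$ is a unit,
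$q(\ell_i)=q(v_i)$ is a unit. The last assertion holds because every finite
subgroup of ${\rm O}_n(\CC)$ is conjugate to a subgroup of the maximal compact
subgroup ${\rm O}_n(\RR)$.
\end{proof}

In particular $G$ is a real reflection group. So $\sum_i(d_i-1)=N$, and
$\delta=\prod_i\ell_i$ satisfies $\delta(wx)=\det(w)\delta(x)$ for $w\in G$
(\cite{Hu} 3.9, 3.13).

\subsection{The data}
We treat two situations together. In each, $q$ and $\Delta$ are homogeneous
$G$-invariant elements of $W[x]=W[x_1,\dots,x_n]$, nonzero modulo $p$, and $m$
denotes the degree of $q$.

\smallskip
\noindent\emph{The Coxeter case}: $G$, $q$, $\Delta$, $\Sigma$ are given by Lemma
\ref{lift}, and $m=2$.

\noindent\emph{The Euler case}: $n=m=1$, $G=1$, $q=\Delta=x$, and
$\Sigma\subset\CC$ is the half-line $-\varpi x\ge0$.
\smallskip

Write $dx=dx_1\wedge\dots\wedge dx_n$. For a polynomial $n$-form $\omega$ and an
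integer $k\ge0$, put
$$
\langle\omega\rangle=\frac{\int_\Sigma e^{\varpi q}\omega}
{\int_\Sigma e^{\varpi q}dx},\qquad M(k)=\langle\Delta^kdx\rangle.
$$
With the conventions $z^Q=(z_1^Q,\dots,z_n^Q)$ and $\chi(0)=0$, put
$$
T(\chi)=\frac1{|G|}\sum_{w\in G}\det(w)
\sum_{z\in\bar\FF^n,\ z^Q=wz}\chi(\Delta(z))\psi(q(z)).
$$

\begin{lem}\label{T}
We have $T(\chi)=S_G(\phi\chi)$ in the Coxeter case, and $T(\chi)=-g(\chi)$ in the
Euler case.
\end{lem}

\begin{proof}
The second statement is clear. The points of $(U/G)(\FF)$ are the Frobenius-stable
orbits in $U(\bar\FF)$. Each gives $|G|$ pairs $(w,z)$ with $z^Q=wz$, and for such
a pair $\Delta(z)^{(Q-1)/2}=\delta(z^Q)/\delta(z)=\det(w)$.
\end{proof}

\section{De Rham complexes associated to Coxeter arrangements}

\subsection{The complex}
Let $\Omega$ be the module of differential forms with coefficients in $\cO[x]$.
Put $\eta=d\Delta/\Delta$ and
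$$
\Lambda=\{\omega\in\Omega\mid\eta\wedge\omega\in\Omega\},\qquad
\Pi=\frac1{|G|}\sum_{w\in G}\det(w)\,w^*,\qquad C=\Pi\Lambda.
$$
For every integer $k\ge0$, both $\Lambda$ and its direct summand $C$ are complexes
under
$$
D_k=d+k\,\eta\wedge{}+\varpi\,dq\wedge{}=\Delta^{-k}D_0\Delta^k.
$$
In the Euler case $C=x\cO[x]\oplus\cO[x]dx$. In the Coxeter case $C=\Pi\Omega$, the
module of all anti-invariant forms. Indeed, in coordinates which diagonalize $s_i$,
each term of such a form contains $\ell_i$ or $d\ell_i$, so its product with
$d\ell_i/\ell_i$ has no pole. In both cases change of variables and Stokes' formula
give
\begin{equation}\label{stokes}
\langle\Pi\omega\rangle=\langle\omega\rangle\quad(\omega\in\Omega^n),\qquad
\langle\Delta^kD_k\beta\rangle=0\quad(\beta\in C^{n-1}).
\end{equation}

\medskip
\noindent\emph{Notation}. --- For $u$ a homogeneous rational function, the
\emph{weight} of $u\,dx_I$ is $\deg u+(m-1)(n-|I|)$. Thus $dq\wedge{}$ preserves
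weights, while $d$ and $\eta\wedge{}$ lower them by $m$. A subscript $\nu$ on a
module of forms denotes the part of weight $\le\nu$. Note that $C_0=\cO\,dx$.

\subsection{Denominators}
We show that $C_\nu/C_0$ is acyclic up to a power of $p$ which is bounded by a
polynomial in $\nu$, uniformly in $k$.

\begin{lem}\label{cover}
There are finitely many pairs $(v,f)$, with $v\in W^n$ and $f\in W[x]$ homogeneous
of positive degree and nonzero modulo $p$, such that
\begin{enumerate}
\item[(1)] $1/\partial_vq$ and $\partial_v\Delta/\Delta$ belong to $W[x][1/f]$;
\item[(2)] the polynomials $f$ have no common zero in $\bar\FF^n\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Euler case take $(1,x)$. In the Coxeter case, let $z\ne0$ be a point of
$\bar\FF^n$, with stabilizer $G_z$. Choose a standard basis vector $u$ with
$q(u,z)\ne0$, and put
$$
v=\sum_{w\in G_z}wu\in W^n,\qquad f=\partial_vq\prod_{\ell_i(v)\ne0}\ell_i.
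$$
Then (1) holds, and $\partial_vq(z)=2|G_z|\,q(u,z)\ne0$. If $\ell_i(z)=0$, then
$s_i\in G_z$, so $s_i$ fixes $v$ and $\ell_i(v)=0$ in $W$. Hence $f(z)\ne0$. Only
finitely many pairs arise in this way.
\end{proof}

\begin{lem}\label{local}
Let $(v,f)$ be one of these pairs and $0\le\mu<\nu$. The cohomology of $D_k$ on
$\Lambda[1/f]_\nu/\Lambda[1/f]_\mu$ is killed by every $c\in\cO$ with
$|c|\le(p^2\nu)^{-1}$.
\end{lem}

\begin{proof}
Let $\iota$ and $\cL$ be the contraction and the Lie derivative for the vector
field $\xi=(\partial_vq)^{-1}\partial_v$. The operator $\iota$ preserves weights.
It preserves $\Lambda[1/f]$, because
$\eta\wedge\iota\omega=\eta(\xi)\omega-\iota(\eta\wedge\omega)$. Since $\xi q=1$,
$$
D_k\iota+\iota D_k=\varpi+L,\qquad\text{where }L=\Delta^{-k}\cL\Delta^k.
$$
So $L$ is an endomorphism of the complex $\Lambda[1/f]$. It lowers weights by $m$.

We claim that $L^j/j!$ also preserves $\Lambda[1/f]$. Put $R=\cO[x][1/(f\Delta)]$.
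As $\partial_vq$ is a unit of $R$, the equation $q(x+yv)=q(x)+t$ has a solution
$y\in tR[[t]]$. Differentiating in $t$ shows that $x\mapsto x+yv$ is the formal
flow of $\xi$. Pull-back by this flow is $\sum_j t^j\cL^j/j!$. Therefore $\cL^j/j!$,
and with it $L^j/j!$, preserves the forms with coefficients in $R$. So for
$\omega\in\Lambda[1/f]$ the coefficients of $L^j\omega$ and $\eta\wedge L^j\omega$
lie in $\cO[x][1/f]\cap j!R$. This intersection is $j!\,\cO[x][1/f]$, since $\Delta$
is nonzero modulo $\varpi$, and the claim follows.

On the quotient in the statement, $L^\nu=0$. By the claim and \eqref{gamma},
$$
c\,(\varpi+L)^{-1}=\sum_{j<\nu}\frac{c\,\gamma(j)}{\varpi}\,\frac{L^j}{j!}
$$
is an endomorphism of this quotient complex. As $\varpi+L$ is zero on cohomology,
so is $c$.
\end{proof}

\begin{prop}\label{homotopy}
There is a constant $A$ with the following property. For all $k\ge0$ and $\nu\ge2$
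there are an endomorphism $h$ of $C_\nu\otimes K$ of degree $-1$, and a linear form
$\varepsilon$ on $C_\nu\otimes K$ which vanishes in degrees $<n$, such that
\begin{equation}\label{hom}
\omega=D_kh\omega+hD_k\omega+\varepsilon(\omega)\,dx\qquad(\omega\in C_\nu),
\end{equation}
and such that $h$ and $\varepsilon$ have norm $\le\nu^A$ with respect to the lattice
$C_\nu$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_l$ be the polynomials of Lemma \ref{cover}. The open sets
$f_i\ne0$ cover the special fibre of $\PP^{n-1}_\cO$, hence all of
$\PP^{n-1}_\cO$. By Serre's theorem (\cite{EGA} 2.2.1, 2.3.1), the augmented \v Cech
complex
$$
0\to\Lambda\to\bigoplus_i\Lambda[1/f_i]\to\bigoplus_{i<j}\Lambda[1/(f_if_j)]\to\cdots
$$
of the finitely generated graded $\cO[x]$-module $\Lambda$ is exact in all weights
greater than some $\mu\ge0$. This $\mu$ does not depend on $k$. For $\nu>\mu$,
taking the part of weight $\le\nu$ modulo the part of weight $\le\mu$ thus gives a
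resolution of $\Lambda_\nu/\Lambda_\mu$ by $l$ complexes. The proof of Lemma
\ref{local} applies equally to any product of the $f_i$, so the cohomology of each of
these complexes is killed by a power $c$ of $p$ with $|c|\ge(p^3\nu)^{-1}$. By the
long exact sequences, $c^l$ kills the cohomology of $\Lambda_\nu/\Lambda_\mu$, and
therefore that of its direct summand $C_\nu/C_\mu$.

For $j\ge1$ the differential on $C_j/C_{j-1}$ is $\varpi\,dq\wedge{}$, and the
complex $(C_j/C_{j-1},dq\wedge{})$ is exact. This is clear in the Euler case. In the
Coxeter case it is a direct summand, of positive weight, of the Koszul complex of
the $\partial q/\partial x_i$, which are linear coordinates over $\cO$. So $\varpi$
kills the cohomology of $D_k$ on $C_j/C_{j-1}$.

Altogether, the cohomology of $C_\nu/C_0$ is killed by $\varpi^\mu c^l$, and
$|\varpi^\mu c^l|\ge\nu^{-A}$ for a suitable $A$. By the theory of elementary
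divisors, $C_\nu/C_0$ is a direct sum of complexes $\cO\xrightarrow{\,c'\,}\cO$ with
$|c'|\ge\nu^{-A}$. Thus over $K$ it has a contracting homotopy $h$ of norm
$\le\nu^A$. Regard $h$ as acting on the forms of positive weight, and put
$h(dx)=0$. Then $1-D_kh-hD_k$ has norm $\le\nu^A$ and takes values in $K\,dx$.
\end{proof}

Multiplying \eqref{hom} by $\Delta^k$ and using \eqref{stokes}, we find
\begin{equation}\label{eps}
\langle\Delta^k\omega\rangle=M(k)\,\varepsilon(\omega)\qquad(\omega\in C^n_\nu).
\end{equation}
For $k=0$ this shows that
\begin{equation}\label{growth}
\langle\omega\rangle\in K\quad\text{and}\quad|\langle\omega\rangle|\le\nu^A
\qquad(\omega\in\Omega^n_\nu,\ \nu\ge2).
\end{equation}

\section{Macdonald's formula}

\subsection{}
The proof below follows Etingof \cite{Et}, who credits several of its steps to
Opdam. We shorten it in two places. Integration by parts replaces Dunkl operators,
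and Laplace's method, used in \cite{Et} to find the degree of the polynomial $b$, also
gives the sum of its roots.

\begin{theorem}\label{macthm}
Formula \eqref{mac} holds for every finite real reflection group.
\end{theorem}

\begin{proof}
We may take $q=\sum x_i^2$. Let $I(s)$ be the left side of \eqref{mac}. If $f$ is a
homogeneous invariant polynomial of degree $j>0$ and $s\ge1$, integrating the
divergence of $\Delta^se^{-q}\nabla f$ gives
$$
2j\int f\Delta^se^{-q}dx=\int\Bigl(\nabla^2f+2s\sum_i
\frac{\nabla f\cdot\nabla\ell_i}{\ell_i}\Bigr)\Delta^se^{-q}dx.
$$
Since $\nabla f\cdot\nabla\ell_i$ is odd under $s_i$, the expression in parentheses
is an invariant polynomial of degree $j-2$. Starting from $f=\Delta$ and iterating,
we obtain $I(s+1)=b(s)I(s)$ with $b\in\RR[s]$. This relation extends to $s\ge0$, so
$b$ is positive there.

Rescaling gives $I(s)=\pi^{-n/2}s^{Ns+n/2}\int e^{-s(q-\log\Delta)}dx$. On each
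chamber $q-\log\Delta$ is proper, bounded below, and has positive definite Hessian.
So it has a unique minimum, which is nondegenerate. By Laplace's method,
$I(s)\sim B_0B_1^ss^{Ns}$ as $s\to+\infty$, with $B_0,B_1>0$. Hence
$b(s)=b_0\prod_{j=1}^N(s+c_j)$, with $b_0=B_1e^N$. By Stirling's formula, the
periodic function
$$
I(s)\Big/\Bigl(b_0^s\prod_{j=1}^N\Gamma(s+c_j)\Bigr)
$$
is asymptotic to a nonzero multiple of $s^{N/2-\sum c_j}$. It is therefore constant,
and $\sum_jc_j=N/2$.

Next choose a vector $v$ and the signs of the $\ell_j$ so that all $\ell_j(v)>0$.
The integral of $e^{-q}\prod_j\ell_j^{2s}$ over $\RR^n+itv$, with
$0<\arg\ell_j<\pi$, is an entire function of $s$. By Cauchy's theorem it does not
depend on $t>0$. For $s>0$, letting $t\to0$ shows that it is a nonzero constant times
$$
I(s)\sum_{w\in G}e^{2\pi is\,{\rm length}(w)}
=I(s)\prod_{j=1}^n\frac{1-e^{2\pi id_js}}{1-e^{2\pi is}},
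$$
where we have used the factorization of the Poincar\'e polynomial (\cite{Hu} 3.15).
So the zeros of the last product cancel the poles of $\prod_j\Gamma(s+c_j)$. Looking
far to the left, we see that each class in $\CC/\ZZ$ contains no more of the $c_j$
than of the fractions $l/d_i$, $0<l<d_i$, counted with multiplicity. Both families
have $N$ members, so they agree modulo $\ZZ$. In particular the $c_j$ are real. They
are positive, as $b$ has no root in $[0,\infty)$, so each is at least the
corresponding fraction. Both families have sum $N/2$, so they coincide.

Gauss's multiplication formula and $I(0)=1$ now give \eqref{mac} with some constant
$\kappa'>0$ in place of $\kappa$. Thus $I'(0)=\log\kappa'+N\Gamma'(1)$. On the other
hand, differentiating at $0$ the one-variable formula
$$
\pi^{-n/2}\int(\ell_i^2)^se^{-q}dx
=\Bigl(\frac{q(\ell_i)}4\Bigr)^s\frac{\Gamma(2s+1)}{\Gamma(s+1)}
$$
and summing over $i$ gives $I'(0)=\log\kappa+N\Gamma'(1)$. Hence $\kappa'=\kappa$.
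\end{proof}

\begin{cor}\label{M}
We have $M(k)=\gamma(k)$ in the Euler case, and
$$
M(k)=\kappa^k\prod_{i=1}^n\frac{\gamma(d_ik)}{\gamma(k)}
$$
in the Coxeter case. In both cases $|M(k)|\ge(pk)^{-n}$ for $k\ge1$.
\end{cor}

\begin{proof}
The first formula is Euler's integral. For the second, apply \eqref{mac} to the form
$-\varpi q$ on $\Sigma$, whose constant is $(-\varpi)^{-N}\kappa$, and use
$\sum_i(d_i-1)=N$. On $\Sigma$ the $\ell_i$ are complex multiples of real forms, which
suffices, since both sides are homogeneous of degree $2k$ in each $\ell_i$. The bound
follows from \eqref{gamma}.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{A trace formula}
Put $f^\sigma(x)=f(x^Q)$, and define a linear operator $\Psi$ on $\Omega$ by
$$
\Psi\Bigl(x^b\,\frac{dx_I}{x_I}\Bigr)=Q^{\,n-|I|}\,x^{b/Q}\,\frac{dx_I}{x_I},
\qquad x_I=\prod_{i\in I}x_i,
$$
where $x^{b/Q}$ means $0$ unless $Q$ divides every $b_i$. One checks on monomials that
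\begin{equation}\label{psi}
d\Psi=\Psi d,\qquad\Psi(f^\sigma\omega)=f\,\Psi(\omega).
\end{equation}

Suppose that an operator $u$ maps $\Omega_\nu$ into $\Omega_{\nu/Q+c}$ for all $\nu$.
Then $\Omega_\nu$ is stable for $\nu\ge2c$, and the trace of $u$ on it is independent
of $\nu$; we call it $\Tr u$. If $u'$ raises weights by a bounded amount, then
$\Tr uu'=\Tr u'u$. We write $\Str u=\sum_i(-1)^i\Tr(u\mid\Omega^i)$, and we identify a
polynomial with the operator of multiplication by it.

For $w\in G$, the $W$-algebra $W[x]/(x^Q-wx)$ is finite. It is \'etale, because the
Jacobian
$$
J=\det\bigl(\diag(Qx_i^{Q-1})-w\bigr)
$$
is $\pm1$ modulo $p$. So over $W(\bar\FF)$ it becomes the algebra of functions on
$Z_w=\{z\in W(\bar\FF)^n\mid z^Q=wz\}$, and reduction $z\mapsto\bar z$ is a bijection
from $Z_w$ to the set of solutions in $\bar\FF^n$.

\begin{lem}\label{trace}
For $f\in\cO[x]$ we have $\Str(\Psi fw^*)=\sum_{z\in Z_w}f(z)$.
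\end{lem}

\begin{proof}
Extend scalars to a field containing $K$ and $W(\bar\FF)$. Define $\Psi_0$ on
polynomials by $\Psi(u\,dx)=\Psi_0(u)dx$, and let $\tau(f)$ be the trace of
$\Psi_0fw^*$ on polynomials. We have
$\Psi(u\,dx_I)=\Psi_0(u\prod_{j\notin I}Qx_j^{Q-1})\,dx_I$. Hence, if $w_I$ is the
principal minor of $w$ indexed by $I$,
$$
\Str(\Psi fw^*)=\sum_I(-1)^{|I|}w_I\,\tau\Bigl(f\prod_{j\notin I}Qx_j^{Q-1}\Bigr)
=\tau(fJ).
$$
By \eqref{psi} and the symmetry of the trace, $\tau(x_i^Qf)=\tau((wx)_if)$. So
$\tau(f)=\sum_{z\in Z_w}c_zf(z)$ for certain constants $c_z$, and it remains to show
that $c_zJ(z)=1$.

The matrix $\diag\bigl((x_i^Q-z_i^Q)/(x_i-z_i)\bigr)-w$ sends $x-z$ to $x^Q-wx$. Its
determinant $P_z(x)$ therefore vanishes on $Z_w\setminus\{z\}$, while $P_z(z)=J(z)$.
Thus $\tau(P_z)=c_zJ(z)$. But $P_z$ is $(x_1\cdots x_n)^{Q-1}$ plus terms of lower
degree. So $\Psi_0P_zw^*$ fixes $1$ and lowers the degree of every nonconstant
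polynomial, whence $\tau(P_z)=1$.
\end{proof}

\subsection{Dwork's operator}
Call a form with coefficients in $\cO[[x]]$ \emph{overconvergent} if it can be written
as $\sum_{j\ge0}p^j\omega_j$, with $\omega_j\in\Omega$ of weight $O(j+1)$. For such an
$n$-form $\omega$ we put $\langle\omega\rangle=\sum_jp^j\langle\omega_j\rangle\in K$.
By \eqref{growth} this series converges, and it can be rearranged as a sum over the
homogeneous components of $\omega$. It is thus independent of the chosen expansion.

Since $q^Q-q^\sigma\in pW[x]$, it follows from (1.1) that
$$
\Theta=\exp(\varpi(q-q^\sigma))=\theta(q)\exp(\varpi(q^Q-q^\sigma))
$$
is overconvergent. We fix an expansion $\Theta=\sum_jp^j\Theta_j$ as above, and put
$$
\lambda=\langle\Psi(\Theta\,dx)\rangle.
$$

\begin{lem}\label{dwork}
\begin{enumerate}
\item[(1)] The operator $\Psi\Theta$ commutes with $D_0$.
\item[(2)] For $\omega\in C^n$ we have
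$\langle\Psi(\Theta\omega)\rangle=\lambda\langle\omega\rangle$.
\item[(3)] For $z\in Z_w$ we have $\Theta(z)=\psi(q(\bar z))$.
\end{enumerate}
\end{lem}

\begin{proof}
On formal power series, $\Psi\Theta=e^{-\varpi q}\Psi e^{\varpi q}$ and
$D_0=e^{-\varpi q}d\,e^{\varpi q}$, so (1) follows from \eqref{psi}.

Let $\beta\in C^{n-1}$. The description of $C$ in (2.1) shows that
$\Pi\Psi(\Theta_j\beta)\in C^{n-1}$. By (1) and \eqref{stokes},
$$
\langle\Psi(\Theta D_0\beta)\rangle
=\sum_jp^j\langle D_0\Pi\Psi(\Theta_j\beta)\rangle=0.
$$
This gives (2), because $\omega-\langle\omega\rangle dx$ lies in
$D_0C^{n-1}\otimes K$ by \eqref{hom} and \eqref{eps}.

For (3), put $t=q(z)$. As $q^\sigma(z)=q(wz)=t$, we have
$\Theta(z)=\theta(t)\exp(\varpi(t^Q-t))$. Write $t=t_0+py$, where $t_0$ is the
Teichm\"uller representative of $q(\bar z)\in\FF$. Then
$\theta(t)\exp(\varpi(t^Q-t))$ is a power series in $y$ which converges for
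$|y|\le1$. Its derivative is zero, since $\theta'=\varpi(1-Qt^{Q-1})\theta$. So it
equals $\theta(t_0)=\psi(q(\bar z))$.
\end{proof}

\subsection{The limit formula}
Let $\chi$ be a character of $\FF^\times$. Choose integers $a_r$, for $r\ge1$, such that
\begin{equation}\label{ar}
\chi(t)=\hat t^{\,a_r}\ \ (t\in\FF^\times),\qquad a_r\ge Qr^2,\qquad a_r=O(r^2).
\end{equation}
This is possible because the first condition only fixes $a_r$ modulo $Q-1$. Put
$$
k_r=a_r\frac{Q^r-1}{Q-1},\qquad k'_r=Qk_r+a_r=k_r+a_rQ^r.
$$

\begin{theorem}\label{limit}
In both the Coxeter case and the Euler case we have, in $K$,
$$
T(\chi)=\lim_{r\to\infty}(-1)^n\lambda\,\frac{M(k'_r)}{M(k_r)}.
$$
\end{theorem}

\begin{proof}
We write $a$, $k$, $k'$ for $a_r$, $k_r$, $k'_r$. Implied constants do not depend on $r$.
Let $\Delta^\sigma=\Delta^Q+pB$, with $B\in W[x]$, and put
$$
H=\sum_{j<r^2}\binom{-k}{j}(pB)^j\Delta^{a-Qj},\qquad
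E=H\sum_{j<r^2}p^j\Theta_j,\qquad\alpha=\Pi\Psi E.
$$
Here $H$ is a truncation of the binomial expansion of
$\Delta^{k'}/(\Delta^\sigma)^k$. So $E$ is a polynomial of degree $O(r^2)$, and
\begin{equation}\label{cong}
E\,(\Delta^\sigma)^k\equiv\Theta\Delta^{k'}\pmod{p^{r^2}}.
\end{equation}
The operator $\alpha$ maps $\Omega$ into $C$; in the Euler case this is because $x$
divides $E$. Hence $\Str\alpha$ can be computed on an $\alpha$-stable $C_\nu$ with
$\nu=O(r^2)$. We compute it in two ways.

\smallskip
(i) \emph{Fixed points.} Let $z\in Z_w$, so that $\Delta^\sigma(z)=\Delta(z)$. If
$\Delta(z)$ is a unit, then \eqref{cong} and Lemma \ref{dwork} (3) give
$$
E(z)\equiv\Delta(z)^{aQ^r}\Theta(z)\equiv\chi(\Delta(\bar z))\psi(q(\bar z))\pmod{p^r}.
$$
Otherwise $p$ divides $\Delta(z)$, and $p^{r^2}$ divides every term of $H(z)$ because
$a\ge Qr^2$. Since $\Str\alpha=\Str(\Psi E\Pi)$, Lemma \ref{trace} yields
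\begin{equation}\label{first}
\Str\alpha\equiv T(\chi)\pmod{p^r}.
\end{equation}

\smallskip
(ii) \emph{The homotopy.} For $\omega\in C$, \eqref{psi} and \eqref{cong} give
$\Delta^k\alpha\omega\equiv\Pi\Psi(\Theta\Delta^{k'}\omega)$ modulo $p^{r^2}$.
Applying $D_0$ and using Lemma \ref{dwork} (1), we get
$$
\Delta^kD_k\alpha\omega\equiv\Pi\Psi(\Theta\Delta^{k'}D_{k'}\omega)
\equiv\Delta^k\alpha D_{k'}\omega\pmod{p^{r^2}}.
$$
We may cancel $\Delta^k$, which is nonzero modulo $\varpi$. As $k'\equiv k$ modulo
$p^r$, it follows that $\alpha D_k\equiv D_k\alpha$ modulo $p^r$ on $C$. Take $h$ and
$\varepsilon$ as in Proposition \ref{homotopy}. Since
$\Str(\alpha hD_k)=-\Str(D_k\alpha h)$ on $C_\nu\otimes K$, formula \eqref{hom} gives
\begin{equation}\label{second}
\bigl|\Str\alpha-(-1)^n\varepsilon(\alpha\,dx)\bigr|
=\bigl|\Str\bigl((\alpha D_k-D_k\alpha)h\bigr)\bigr|\le p^{-r}\nu^A.
\end{equation}

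It remains to evaluate $\varepsilon(\alpha\,dx)$. The difference of the two sides of
\eqref{cong} has the form $\rho=\sum_{j\ge r^2}p^j\rho_j$, with $\rho_j\in\cO[x]$ of
degree $O(k'+j)$. By \eqref{eps}, \eqref{stokes} and Lemma \ref{dwork} (2),
$$
M(k)\,\varepsilon(\alpha\,dx)=\langle\Psi(E\,(\Delta^\sigma)^kdx)\rangle
=\lambda M(k')+\langle\Psi(\rho\,dx)\rangle.
$$
Now $\log k'=O(r)$. So \eqref{growth} bounds the last term by $p^{-r^2+O(r)}$, while
$|M(k)|\ge p^{-O(r)}$ by Corollary \ref{M}. Therefore
\begin{equation}\label{third}
\bigl|\varepsilon(\alpha\,dx)-\lambda M(k')/M(k)\bigr|\le p^{-r^2+O(r)}.
\end{equation}
Since $\nu=O(r^2)$, the errors in \eqref{first}, \eqref{second} and \eqref{third} all
tend to $0$.
\end{proof}

\subsection{Proof of the Main Theorem}
We know from Lemma \ref{lift} that $\kappa\ne0$ in $\FF$. Let $\chi$ and $(a_r)$ satisfy
\eqref{ar}. For any integer $j\ge1$, the same then holds for $\chi^j$ and $(ja_r)$. So
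the Euler case of Theorem \ref{limit}, with Lemma \ref{T} and Corollary \ref{M}, gives
$$
g(\chi^j)=\lim_{r\to\infty}\lambda_0\,\frac{\gamma(jk'_r)}{\gamma(jk_r)}.
$$
The constant $\lambda_0$ is independent of $j$, and it is nonzero because Gauss sums
are nonzero. Moreover $\kappa^{k'_r-k_r}=\kappa^{a_rQ^r}$ tends to $\chi(\kappa)$. In
the Coxeter case, the same three results therefore give
\begin{equation}\label{final}
S_G(\phi\chi)=(-1)^n\lambda\,\chi(\kappa)\prod_{i=1}^n\frac{g(\chi^{d_i})}{g(\chi)}.
\end{equation}

The definition of $\lambda$ involves only $q$ and $\Sigma$. We may thus find it by
applying Theorem \ref{limit} to the trivial group, for which $\Delta=1$ and $M(k)=1$.
Diagonalizing $q$ over $\FF$, and using
$\sum_{t\in\FF}\psi(ct^2)=-\phi(c)g(\phi)$ for $c\ne0$, we obtain
$$
(-1)^n\lambda=\sum_{x\in\FF^n}\psi(q(x))=(-1)^n\phi(\discr q)\,g(\phi)^n.
$$
Substitute this in \eqref{final} and replace $\chi$ by $\phi\chi$.\hfill$\square$

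\subsection{Remark}
Denef and Loeser point out (\cite{DL} 4.5, 4.6) that, for generic $\chi$ and large $p$,
Macdonald's formula determines the relevant determinant of Frobenius, either through
product formulas for determinants of periods or through a conjecture of Deligne on
motives of rank one. Theorem \ref{limit} is an explicit passage from the periods to the
character sum, valid for every $\chi$ and every odd $p$ not dividing $|G|$.

\end{document}
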